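\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\eps{\varepsilon}
\newcommand\M{\mathsf{M}}
\newcommand\Err{\mathcal{E}}
\newcommand\NN{\mathrm{NN}_k}
\newcommand\Dgm[1]{\mathrm{Dgm}(#1)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}

\title{Optimal error and sampling threshold\\ for scalar fields with outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a $c$-Lipschitz function on an unknown compact set of reach at least $\rho$. We want to recover its persistence diagram from a sample that has outliers in both position and value. For geometric accuracy $\eps$ and functional accuracy $s$, Buchet, Chazal, Dey, Fan, Oudot and Wang guarantee a bottleneck error of about $s+44c\eps$, provided that the domain is a manifold whose convexity radius is large compared to $\eps$.

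Under their sampling conditions, we show that the best possible error is $s+c\eps+\Theta(c\eps^2/\rho)$ for all $\eps<(\sqrt2-1)\rho$. For $\eps\le\rho/6$, a polynomial-time algorithm attains this bound, with no assumption on smoothness or on the convexity radius. We also determine when the problem can be solved at all: the error can be bounded if and only if $\eps\le\eps_*\rho$, for an explicit constant $\eps_*\approx0.4738$.
\end{abstract}

\section{Introduction}

Suppose that probes scattered over a surface report where they are and what they measure. Most reports are approximately right, but some give a wrong place or a meaningless value. How accurately do such data determine the prominence of the peaks and valleys of the measured field? And how poor can the data become before they determine nothing?

These features are recorded by the persistence diagram $\Dgm f$ of the sub-level sets of the field $f:\M\to\R$. Buchet, Chazal, Dey, Fan, Oudot and Wang~\cite{BCDFOW} introduced sampling conditions that allow both kinds of outliers, with a geometric parameter $\eps$ and a functional parameter $s$. Their main result \cite[Theorem 5.1]{BCDFOW} concerns a $c$-Lipschitz function on a smooth manifold of reach $\rho\ge6\eps$. It uses two Rips complexes, of parameters $\delta\ge10\eps$ and $\delta'\ge6\eps+\frac83\delta$, and its error bound is at least
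$$s+\tfrac43c\delta'\ \ge\ s+\tfrac{392}{9}\,c\eps .$$
Valid parameters exist only if the strong convexity radius of $\M$ exceeds $43\eps$.

\paragraph*{Contributions.}
We study the smallest error $\Err$ that any method can guarantee under these sampling conditions. We proceed in three steps, which are combined in Theorem~\ref{t:main}.
\begin{enumerate}
\item For every compact set of reach at least $\rho\ge6\eps$, we give a polynomial-time algorithm with error at most
$$s+\frac{c\rho}{3}\arcsin\frac{3\eps}{\rho-3\eps}\;=\;s+c\eps+O(c\eps^2/\rho).$$
It applies the density filter to simplices as well as to points, and it filters the larger of two nested complexes by a Lipschitz extension of the denoised values.
\item We prove that $\Err\ge s+c\eps+\Omega(c\eps^2/\rho)$, already for smooth tori. Thus both leading constants are optimal, and so is the order of the remainder.
\item We prove that $\Err$ is finite exactly when $\eps\le\eps_*\rho$, where $\eps_*\approx0.4738$. This is less than $\rho/2$, so outliers can make the field unrecoverable while the homotopy type of its domain is still determined.
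\end{enumerate}
The algorithm needs $c$ to reach its best bound. For manifolds, Appendix~\ref{a:free} obtains the same leading terms without knowing $c$.

\paragraph*{Related work.}
Scalar field analysis by a nested pair of complexes is due to Chazal, Guibas, Oudot and Skraba~\cite{CGOS}. Andr\'e, Li, Loiseaux and Oudot~\cite{ALLO} extended it to vector-valued functions. For a noiseless geodesic $\eps$-sample with known geodesic distances, both papers give the bound $4c\eps$ at the best scale. Oudot and Waas~\cite{OW} work with a single Rips complex and obtain interleavings in the homotopy category. On a manifold of positive dimension, their bound is at least $3.5c$ times the metric distortion of the sample, plus the functional error. These three results involve the convexity radius and assume bounded noise. On the other hand, they apply to abstract metric spaces, while we use the Euclidean embedding.

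Image persistence for a function on a noisy domain was introduced in~\cite{CEHM} and developed in~\cite{CC}; there the function is given on the ambient space. For the domain alone, Attali et al.~\cite{A+} found the sharp conditions under which a union of balls has the right homotopy type, following~\cite{NSW}.

We take the median and the filtering of points from~\cite{BCDFOW}, the distance to a measure from~\cite{CCM}, and its expression by barycenters and variances from~\cite{GMM}. Our extension of the function values is a truncated form of McShane's formula~\cite{McS}. Comparing two inputs that yield the same data is the usual method of optimal recovery.

\section{Preliminaries}

We write $B(x,r)$ for the open Euclidean ball and $\bar B(x,r)$ for the closed one. If $y=\sum\lambda_pp$ is a convex combination with \emph{variance} $v=\sum\lambda_p|p-y|^2$, then
\begin{equation}\label{e:var}
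\textstyle\sum\lambda_p|p-z|^2=|z-y|^2+v\qquad\text{for all }z .
\end{equation}
In particular, if some balls have a common point, their union contains the convex hull of their centers.

\paragraph*{Sets of positive reach.}
Let $\M\subset\R^d$ be a nonempty compact set of reach at least $\rho$. Its geodesic metric $d_\M$ is the infimum of the lengths of paths in $\M$, and is infinite between different components. Let $\pi(x)$ denote a point of $\M$ nearest to $x$. \emph{In all lemmas and proofs we rescale so that $\rho=1$.}

Put $u(x)=1-d(x,\M)$ and $T=\{u>0\}$. By Federer \cite[Theorem 4.8]{Fed}, $\pi$ is unique and continuous on $T$, and for $x\in T\setminus\M$ the point $\bar x=\pi(x)+\frac{x-\pi(x)}{|x-\pi(x)|}$ satisfies $d(\bar x,\M)=1$. Since $|x-\bar x|=u(x)$, we get
\begin{equation}\label{e:depth}
B(x,w)\subset T,\quad 0<w\le1\quad\Longrightarrow\quad u(x)\ge w .
\end{equation}
We need the following refinement of Federer's Lipschitz estimate for $\pi$.

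\begin{lemma}\label{l:proj}
If $|z-p|<u(p)$, then $z\in T$ and $d_\M(\pi(z),\pi(p))\le\arcsin\frac{|z-p|}{u(p)}<1.6$.
\end{lemma}

\begin{proof}
Let $x,y\in T$, $a=u(x)$ and $b=u(y)$. The combination $x=a\pi(x)+(1-a)\bar x$ has variance $a(1-a)$, and similarly for $y$; the second term is absent for a point of $\M$. Since $|\bar x-\pi(y)|\ge1$ and $|\bar y-\pi(x)|\ge1$, two applications of~\eqref{e:var} give
\begin{align*}
|x-y|^2&\ge ab\,|\pi(x)-\pi(y)|^2+a(1-b)+(1-a)b-a(1-a)-b(1-b)\\
&=ab\,|\pi(x)-\pi(y)|^2+(a-b)^2 .
\end{align*}
The segment from $p$ to $z$ lies in $T$. Follow it at unit speed, and let $\theta$ be the length travelled by the projection. By the inequality above, $u$ and $\theta$ are Lipschitz and $\dot u^2+u^2\dot\theta^2\le1$ almost everywhere. The plane curve $ue^{i\theta}$ therefore stays in the disk of radius $|z-p|$ around the real number $u(p)$. On that disk the argument is at most $\arcsin(|z-p|/u(p))$.
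\end{proof}

\paragraph*{Sampling conditions.}
The \emph{data} are a finite set $P\subset\R^d$, values $\tilde f:P\to\R$, and an integer $1\le k\le|P|$. Let $\NN(x)$ be the set of the $k$ points of $P$ nearest to $x$, with ties broken by a fixed ordering of $P$. The distance to the empirical measure is the $1$-Lipschitz function
$$d_P(x)=\Big(\frac1k\sum_{q\in\NN(x)}|x-q|^2\Big)^{1/2}.$$
Let $L=\{p\in P: d_P(p)\le2\eps\}$.

\begin{definition}
Fix $\eps,\rho>0$ and $c,s\ge0$. A pair $(\M,f)$ is \emph{consistent} with the data if $\M$ is a nonempty compact set of reach at least $\rho$, the function $f$ is $c$-Lipschitz for $d_\M$ on each component, and
\begin{gather}
d_P(x)\le\eps\quad\text{for all }x\in\M,\label{S1}\\
d(x,\M)\le d_P(x)+\eps\quad\text{for all }x\in\R^d\text{ with }d_P(x)\le2\eps,\label{S2}\\
\big|\{q\in\NN(p):|\tilde f(q)-f(\pi(p))|\le s\}\big|>k/2\quad\text{for all }p\in L.\label{S3}
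\end{gather}
\end{definition}

These are the conditions of \cite[Theorem 5.1]{BCDFOW}, with the auxiliary parameters $r,\eta,k'$ of that paper relaxed to the ends of their ranges. As in the proof given there, \eqref{S3} is used at sample points only. Appendix~\ref{a:all} treats the variant in which it is imposed at all points.

Let $\hat f(p)$ be the lower median of $\tilde f$ on $\NN(p)$. For $p\in L$, the conditions give
\begin{equation}\label{e:L}
|\hat f(p)-f(\pi(p))|\le s\qquad\text{and}\qquad d(p,\M)\le3\eps .
\end{equation}
Moreover, for $x\in\M$, the nearest sample is within $\eps$ of $x$ and hence belongs to $L$.

\paragraph*{Persistent homology.}
Homology is taken over a field. We use the open sub-level sets $F_\alpha=\{f<\alpha\}$, which give the same diagram as the closed ones. By Lemma~\ref{l:proj}, $f$ is continuous. For $\alpha<\beta$, the inclusion $F_\alpha\subset F_\beta$ factors by means of $\pi$ through a compact polyhedral neighborhood of the closure of $F_\alpha$. So the module $H_*(F_\alpha)$ is q-tame. The diagrams of two $E$-interleaved q-tame modules are at bottleneck distance $d_B\le E$~\cite{CDGO}. Our interleavings will come from the following criterion.

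\begin{obs}\label{o:int}
Let $\ell:X_\alpha\to Y_\alpha$, $\psi:F_\alpha\to X_{\alpha+E}$ and $\pi:Y_\alpha\to F_{\alpha+E}$ be continuous maps of filtrations. Suppose that, for all $\alpha$, the map $\pi\ell\psi:F_\alpha\to F_{\alpha+2E}$ is homotopic to the inclusion, and $\ell\psi\pi\ell:X_\alpha\to Y_{\alpha+2E}$ is homotopic to $\ell$. Then $(\ell\psi)_*$ and $\pi_*$ form an $E$-interleaving between $H_*(F_\alpha)$ and the image of $\ell_*:H_*(X_\alpha)\to H_*(Y_\alpha)$.
\end{obs}

An \emph{estimator} is any rule that maps the data and the parameters $\eps,\rho,c,s$ to a diagram in each degree. Its worst-case error is the supremum of the bottleneck distance to $\Dgm f$ over all degrees, ambient dimensions, data and consistent pairs. We write $\Err=\Err(\eps,\rho,c,s)$ for the infimum of this error over all estimators.

\section{Scalar Field Analysis with the Optimal Constant}

In this section we assume that $\eps\le\rho/6$.

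\subsection{Filtering simplices}

For a nonempty set $\sigma\subset P$, let $o_\sigma$ and $R_\sigma$ be the center and radius of its smallest enclosing ball. We say that $\sigma$ is \emph{dense} if
$$R_\sigma\le\eps\qquad\text{and}\qquad d_P(o_\sigma)\le\eps+\sqrt{\eps^2-R_\sigma^2}.$$
Let $K$ be the simplicial complex of those $\sigma$ whose nonempty subsets are all dense. Its vertex set is $L$. The next lemma says that $K$ has enough simplices to describe $\M$, and that wide simplices cannot lie far from $\M$.

\begin{lemma}\label{l:K}
(i) If $x\in\M$, every nonempty $\sigma\subset P\cap\bar B(x,\eps)$ belongs to $K$.

(ii) If $y$ is a convex combination of the vertices of $\sigma\in K$ with variance $v$, then $v\le\eps^2$ and $d(y,\M)+\sqrt v<(1+\sqrt8)\eps$.
\end{lemma}

\begin{proof}
(i) The center $o_\sigma$ is a convex combination of points of $\sigma$ at distance $R_\sigma$ from it. By~\eqref{e:var}, $|x-o_\sigma|^2+R_\sigma^2\le\eps^2$. So $\sigma$ is dense by~\eqref{S1}, and the same applies to its subsets.

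(ii) By~\eqref{e:var}, $|y-o_\sigma|^2+v\le R_\sigma^2\le\eps^2$. Note that $1+\sqrt8>3.82$.

Suppose first that $v\le\eps^2/2$, and put $w=1-3\eps\ge3\eps$. By~\eqref{e:var} and~\eqref{e:L}, we have $B(y,\sqrt{w^2-v})\subset\bigcup_{p\in\sigma}B(p,w)\subset T$. Then~\eqref{e:depth} gives
$$d(y,\M)\le1-\sqrt{w^2-v}=3\eps+\frac{v}{w+\sqrt{w^2-v}}\le3.1\eps ,$$
so $d(y,\M)+\sqrt v\le3.81\eps$.

Otherwise $v=(1-j)\eps^2$ with $0\le j\le\frac12$, and
$$d_P(y)\le\eps+\sqrt{\eps^2-R_\sigma^2}+\sqrt{R_\sigma^2-v}\le(1+\sqrt{2j})\eps\le2\eps .$$
By~\eqref{S2}, $d(y,\M)+\sqrt v\le(3+\sqrt{2j}-j/2)\eps\le3.75\eps$.
\end{proof}

\subsection{The algorithm and its guarantee}

Fix a slope $\gamma\ge0$. For $p\in L$ and $\alpha\in\R$, consider the open ball, possibly empty,
$$B_p(\alpha)=\{z\in B(p,3\eps):\ \hat f(p)+\gamma(|z-p|-\eps)<\alpha\}.$$
Let $U_\alpha$ be the union of these balls and $N_\alpha$ their nerve. Let $K_\alpha$ be the subcomplex of $K$ spanned by the vertices with $\hat f(p)<\alpha$. For these vertices $B_p(\alpha)\supset\bar B(p,\eps)$, so $K_\alpha\subset N_\alpha$.

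\begin{center}\rule{140mm}{0.3mm}\\ \textsc{Dense simplex algorithm}\end{center}
\begin{enumerate}
\item Compute $L$, the medians $\hat f$ and the complex $K$.
\item Compute the filtrations $K_\alpha$ and $N_\alpha$.
\item Return the diagram $D_\gamma$ of the image of $H_*(K_\alpha)\to H_*(N_\alpha)$.
\end{enumerate}
\begin{center}\rule{140mm}{0.3mm}\end{center}

In degree $j$, only simplices with at most $j+2$ vertices are needed. Each one requires a nearest neighbor query and two convex problems in its affine hull, one for $o_\sigma$ and one for its entry time in $N_\alpha$. Step 3 is a matrix reduction~\cite{CEHM}. For fixed $j$, the running time in the real RAM model is thus polynomial in $|P|$ and $d$.

\begin{theorem}\label{t:alg}
Let $\eps\le\rho/6$ and $\Lambda=\frac{\rho}{3\eps}\arcsin\frac{3\eps}{\rho-3\eps}$. For every consistent pair $(\M,f)$ and every $\gamma\ge0$,
$$d_B(D_\gamma,\Dgm f)\le s+\eps\max(\gamma,\ 3c\Lambda-2\gamma).$$
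In particular, the slope $\gamma=c\Lambda$ gives an error of at most $s+c\Lambda\eps$.
\end{theorem}

\begin{proof}
Put $\kappa=c\Lambda$ and let $E$ be the claimed bound. Note that $E\ge s+\eps\max(\gamma,\kappa)$. For $p\in L$ we have $u(p)\ge1-3\eps\ge3\eps$. So Lemma~\ref{l:proj}, the convexity of $\arcsin$ on $[0,1]$ and~\eqref{e:L} give
\begin{equation}\label{e:cone}
|f(\pi(z))-\hat f(p)|\le s+\kappa|z-p|\qquad\text{for }z\in B(p,3\eps).
\end{equation}

Let $\ell$ send a point of a complex on $L$ to the corresponding convex combination in $\R^d$. By the remark after~\eqref{e:var}, $\ell(N_\alpha)\subset U_\alpha$. By the nerve theorem, a partition of unity subordinate to the balls gives a homotopy equivalence $\varphi:U_\alpha\to N_\alpha$. The points $z$ and $\ell\varphi(z)$ lie in a common ball, so $\ell\varphi$ is homotopic to the identity. Hence $\ell:N_\alpha\to U_\alpha$ is a homotopy equivalence, and $D_\gamma$ is the diagram of the image of $\ell_*:H_*(K_\alpha)\to H_*(U_\alpha)$. We apply Observation~\ref{o:int} to this map.

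\emph{The map $\pi$.} If $z\in B_p(\alpha)$ and $t=|z-p|$, then~\eqref{e:cone} gives $f(\pi(z))<\alpha+s+\kappa t-\gamma(t-\eps)$. The right side is affine in $t$, and is at most $\alpha+E$ at $t=0$ and at $t=3\eps$. Hence $\pi(U_\alpha)\subset F_{\alpha+E}$.

\emph{The map $\psi$.} Take $\eps'\in(\eps,3\eps)$ close to $\eps$, and put $E'=E+(\kappa+\gamma)(\eps'-\eps)$. As $L$ is finite and $\M$ is compact, a subset of $L$ that lies in a ball of radius $\eps'$ centered on $\M$ also lies in a closed ball of radius $\eps$ centered on $\M$. By Lemma~\ref{l:K}(i), a partition of unity on $\M$ subordinate to the balls $B(q,\eps')$, $q\in L$, defines a map $\psi:\M\to K$.

If $x\in F_\alpha\cap B(q,\eps')$, then $\hat f(q)<\alpha+s+\kappa\eps'$, and so $B(q,\eps')\subset B_q(\alpha+E')$. Thus $\psi(F_\alpha)\subset K_{\alpha+E'}$. One of these balls $B(q,\eps')$ contains $\ell\psi(x)$ as well as $x$. Therefore
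\begin{equation}\label{e:hom}
\ell\psi:F_\alpha\to U_{\alpha+E'}\ \text{ is homotopic to the inclusion.}
\end{equation}
Composing with $\pi$ gives the first homotopy in Observation~\ref{o:int}, with $E'$ in place of $E$.

\emph{The second homotopy.} Let $y$ be a convex combination of the vertices of $\sigma\in K_\alpha$, with variance $v$. We claim that every point $z$ of the segment $[y,\pi(y)]$ lies in $U_{\alpha+2E}$.

If $|z-y|<\sqrt8\,\eps$, then by~\eqref{e:var} some $p\in\sigma$ has $|z-p|<3\eps$. Hence $z\in B_p(\alpha+2\gamma\eps)\subset U_{\alpha+2E}$.

Otherwise, Lemma~\ref{l:K}(ii) gives $|z-\pi(y)|<\eps-\sqrt v$. Some $p\in\sigma$ is within $\sqrt v$ of $y$, and some $q\in L$ is within $\eps$ of $\pi(y)$. Using~\eqref{e:cone} for $p$ and for $q$, we find $\hat f(q)<\alpha+2s+\kappa(\eps+\sqrt v)$. Since $|z-q|<2\eps-\sqrt v$,
$$\hat f(q)+\gamma(|z-q|-\eps)<\alpha+2s+\kappa(\eps+\sqrt v)+\gamma(\eps-\sqrt v)\le\alpha+2E .$$
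This proves the claim.

So $\ell$ and $\pi\ell$ are homotopic as maps $K_\alpha\to U_{\alpha+2E'}$. By~\eqref{e:hom} at level $\alpha+E'$, the map $\pi\ell$ is in turn homotopic to $\ell\psi\pi\ell$. We obtain an $E'$-interleaving, and we let $\eps'$ tend to $\eps$.
\end{proof}

We have $\Lambda=1+O(\eps/\rho)$ and $\Lambda<3.2$ on the whole range. The choice $\gamma=0$ needs no knowledge of $c$, $s$ or $\rho$, and already gives an error of at most $s+3c\Lambda\eps$.

\section{Lower Bounds}

If two pairs are consistent with the same data, then $\Err$ is at least half the distance between their diagrams. We build such pairs on tori, so that one function has a valley where the other has a ridge. From now on, a prime marks the objects attached to the second pair.

\begin{lemma}\label{l:alias}
Let $\eps<1$. Let $C,C'\subset\R^2$ be smooth simple closed curves of reach at least $1$, each with an arclength coordinate $z$, and let $P_0$ be a finite set at Hausdorff distance less than $\eps$ from each. Suppose that $D,l>0$, and that $\zeta:C\to\R/2D\Z$ and $\zeta':C'\to[-l,l]$ are $1$-Lipschitz for arclength and satisfy
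\begin{gather*}
\zeta(z)=D-z\quad\text{and}\quad\zeta'(z)=z\qquad\text{for }|z|\le l,\\
\zeta(\pi(p))\equiv\zeta'(\pi'(p))\pmod{2D}\qquad\text{for }p\in P_0,
\end{gather*}
where $\pi,\pi'$ are the projections to $C,C'$. Then $\Err\ge s+cD/2$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a circle of large radius $A$ with angular coordinate $\theta$. The tori $\M=C\times\Sigma$ and $\M'=C'\times\Sigma$ in $\R^4\subset\R^5$ have reach at least $1$. Write $\|\cdot\|$ for the distance to $2D\Z$, put $c_A=c/(1+l/A)$, and define the $c$-Lipschitz functions
$$f(z,\theta)=c_A\|\zeta(z)-l\sin\theta\|+s,\qquad f'(z,\theta)=c_A\|\zeta'(z)-l\sin\theta\|-s .$$

Take the product of $P_0$ with a fine finite net of $\Sigma$. To obtain $P$, replace each point by $k$ very close copies that differ only in the fifth coordinate. Then~\eqref{S1} holds for both tori. So does~\eqref{S2}, since every sample is within $\eps$ of both and $d_P\ge d(\cdot,P)$. On $P$ we have $f\circ\pi-s=f'\circ\pi'+s$, and we let $\tilde f$ be this common value. The $k$ nearest neighbors of a sample are its copies, so both pairs satisfy~\eqref{S3}.

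The function $f'$ takes its minimum $-s$ along the loops $\theta\mapsto(l\sin\theta,\theta)$ and $z\mapsto(z,\arcsin(\zeta'(z)/l))$. They generate $H_1(\M')$, so both infinite bars of $f'$ in degree $1$ start at $-s$. The function $f$ equals $s+c_AD$ along the loop $\theta\mapsto(-l\sin\theta,\theta)$, whose complement is an annulus. So at most one of its two infinite bars in degree $1$ starts before $s+c_AD$. The diagrams are therefore at distance at least $2s+c_AD$. Let $A$ tend to infinity.
\end{proof}

\begin{theorem}\label{t:low}
For $\eps<\rho$ we have $\Err\ge s+c\rho\arcsin(\eps/\rho)$. Moreover, $\Err\ge s+c\eps+a_0c\eps^2/\rho$ for an absolute constant $a_0>0$. Both bounds hold even if $k$ is prescribed and $\M$ is known to be a smooth two-dimensional torus.
\end{theorem}

\begin{proof}
For the first bound, let $C=C'$ be the unit circle, $0<l<\arcsin\eps$ and $D=2l$. Place $P_0$ on the concentric circle of radius $\cos l$, at the angles $\pm l$ and at further angles outside $[-l,l]$, leaving gaps of at most $2l$. Its Hausdorff distance to $C$ is at most $\sin l<\eps$. On the arc complementary to $[-l,l]$, let $\zeta$ and $\zeta'$ both decrease affinely from $l$ to $-l$. Since $3l\equiv-l$ modulo $2D$, both maps are continuous, and Lemma~\ref{l:alias} gives $\Err\ge s+cl$.

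As $\arcsin\eps\ge\eps+\eps^3/6$, it suffices to prove the second bound for $\eps$ below an absolute constant. Fix a smooth convex curve of reach at least $2$ that contains $[-2,2]\times\{0\}$. Fix a smooth even function $\chi:\R\to[0,1]$, supported in $[-1,1]$, with $\chi(t)=1-t^2$ near $0$. Put $h(x)=a\eps\chi(x/\sqrt\eps)$, and form $C$ and $C'$ by replacing the segment with the graphs of $h$ and $-h$. The $C^2$ norm of $h$ is $O(a)$, uniformly in $\eps$. By the stability of the reach under $C^2$-small diffeomorphisms \cite[Theorem 4.19]{Fed}, we can fix $a\in(0,\frac14]$ so that both curves have reach at least $1$.

Measure arclength on both curves from $x=0$, in the direction of increasing $x$. Their common points then have equal coordinates. Let $l_1=\eps-\eps^3$. The set $P_0$ consists of the points with $z=\pm l_1$ on each curve, and of a fine net of the part $|z|\ge2\eps$ of each curve. It is at Hausdorff distance less than $\eps$ from both.

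Let $x_1=\eps+O(\eps^3)$ be the abscissa of the point $z=l_1$ of $C'$, and let $x_2$ be the abscissa of its projection to $C$. Then $|x_2-x_1|\le2a\eps$, and orthogonality gives
$$x_2-x_1=-\big(h(x_1)+h(x_2)\big)\frac{dh}{dx}(x_2)=\big(2a\eps+O(\eps^2)\big)\,2ax_2 .$$
So this projection has coordinate $l=\eps+4a^2\eps^2+O(\eps^3)$. Put $D=l_1+l$. Define $\zeta$ and $\zeta'$ on $[-l,l]$ as in Lemma~\ref{l:alias}, and set
$$\zeta(\pm z)=\pm l_1,\qquad\zeta'(\pm z)=\pm\max(l_1,2l-z)\qquad\text{for }l\le z\le1 .$$
On the remaining arc, let both decrease affinely from $l_1$ to $-l_1$. Since $D+l\equiv-l_1$, both maps are continuous and $1$-Lipschitz.

By symmetry, the two projections of each of the four special samples have coordinates $\pm(l_1,l)$ or $\pm(l,l_1)$. These sum to $\pm D$, so the required congruence holds. Any other sample either lies on the common part of the curves, or has both coordinates in $[1.4\eps,1]$, or both in $[-1,-1.4\eps]$. Indeed, the curves are within $\eps/2$ of each other and their slopes are $O(\sqrt\eps)$. In each case $\zeta$ and $\zeta'$ take the same value. Lemma~\ref{l:alias} gives $\Err\ge s+c(\eps+2a^2\eps^2-O(\eps^3))$.
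\end{proof}

\section{Coarse Samples}

We now let $\eps$ be comparable to the reach. The estimators of this section select a pair $(\M',f')$ that is consistent with the data. We make no claim about the cost of finding one.

\subsection{Comparing two consistent pairs}

Let $(\M,f)$ and $(\M',f')$ be consistent with the same data, and let $\eps<\frac12$. By~\eqref{S1} and~\eqref{S2}, the two sets are at Hausdorff distance at most $2\eps<1$.

\begin{lemma}\label{l:comp}
The diagrams of $f$ and of $f\circ\pi|_{\M'}$ are at distance at most $1.6c$.
\end{lemma}

\begin{proof}
We apply Observation~\ref{o:int} with $X_\alpha=Y_\alpha=\{z\in\M':f(\pi(z))<\alpha\}$, $\ell=\mathrm{id}$ and $\psi=\pi'$. For $x\in\M$, Lemma~\ref{l:proj} shows that $\pi$ maps the segment $[x,\pi'(x)]$ to within geodesic distance $1.6$ of $x$. This gives $\pi'(F_\alpha)\subset X_{\alpha+1.6c}$ and the first homotopy. For $z\in\M'$ and $y\in[z,\pi(z)]$, we have $y\in T'$ and
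$$|\pi'(y)-\pi(z)|\le|y-z|+|y-\pi(z)|\le2\eps .$$
Hence $f(\pi(\pi'(y)))\le f(\pi(z))+1.6c$, and the paths $\pi'([z,\pi(z)])$ give the second homotopy.
\end{proof}

Suppose now that $\frac13\le\eps<\frac12$. For $z\in\M'$, let $b$ and $v$ be the barycenter and variance of $S=\NN(z)$, and put
$$\beta=|z-b|,\qquad w=u(b),\qquad x=\pi(b).$$
By~\eqref{e:var} and~\eqref{S1},
\begin{equation}\label{e:bv}
\beta^2+v\le\eps^2\qquad\text{and}\qquad d_P(y)^2\le|y-b|^2+v\quad\text{for all }y .
\end{equation}
Since $1-\eps\le2\eps$, condition~\eqref{S2} shows that $\{d_P<1-\eps\}\subset T$. By~\eqref{e:depth} and Lemma~\ref{l:proj}, it follows that
\begin{equation}\label{e:w}
w\ge\sqrt{(1-\eps)^2-v}>\beta,\qquad|x-z|\le1-w+\beta<1,\qquad d_\M(x,\pi(z))<1.6 .
\end{equation}

\begin{proposition}\label{p:mid}
If $\eps<(\sqrt2-1)\rho$, then $\Err\le s+7c\rho$.
\end{proposition}

\begin{proof}
To each $z\in\M'$ we assign a point $p(z)\in L$, independently of $\M$, such that $d_\M(\pi(p(z)),\pi(z))\le3.2$. If $\eps<\frac13$, take the sample nearest to $z$. It is within $3\eps<1$ of $\pi(z)$, so Lemma~\ref{l:proj} applies. Otherwise take a point of $S$ within $\sqrt v$ of $b$. It lies in $L$ by~\eqref{e:bv}. As $2\eps^2<(1-\eps)^2$, we have $\sqrt v<w$. Thus $p(z)$ and $z$ both lie in $B(b,w)$, and Lemma~\ref{l:proj} applies twice.

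Cover $\M'$ by finitely many balls $B(z_i,1-2\eps)$ with $z_i\in\M'$. Take a subordinate partition of unity $(\varphi_i)$, and return the diagram of $g=\sum_i\hat f(p(z_i))\varphi_i$. Since $u(z_i)\ge1-2\eps$, Lemma~\ref{l:proj} gives $|g-f\circ\pi|\le s+4.8c$ on $\M'$. Lemma~\ref{l:comp} concludes the proof.
\end{proof}

\subsection{The threshold}

For larger $\eps$, we let the choice of the sample depend on both sets. For $0\le\eps<\frac12$, define
$$\Phi(\eps)=\max_{0\le v\le\eps^2}\left(\sqrt{\eps^2-v}+\frac{v}{\sqrt{(1-\eps)^2-v}}\right).$$
This function is continuous and strictly increasing. At $\eps=\frac49$ the denominator is at least $\frac13$, so $\Phi(\frac49)\le\frac1{12}+\frac{16}{27}<1$. Taking $v=\eps^2$ shows that $\Phi(0.475)>1$. We define $\eps_*\in(\frac49,0.475)$ by
\begin{equation}\label{e:star}
\Phi(\eps_*)=1 .
\end{equation}
Numerically $\eps_*\approx0.4738$; the proofs use only the enclosing interval.

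In the notation above, call $z\in\M'$ \emph{linked} if some $p\in L$ satisfies $|p-z|<1$ and $|p-x|<1$. Linked points of $\M$ are defined by exchanging the two pairs.

\begin{lemma}\label{l:link}
Let $\frac13\le\eps\le\eps_*$. If $z$ is not linked, then $v>0.2$, $\beta<0.14$, and some $p\in P$ satisfies $|p-z|<1$ and $|p-x|^2<0.4$.
\end{lemma}

\begin{proof}
If $v=0$, then $b\in L$ links $z$. So $v>0$. Write $b=x+(1-w)n$ with $|n|=1$. For $t>0$, let $\Delta_t$ be the closed ball whose \emph{poles} $b+tn$ and $b-\frac vtn$ are antipodal. It is the set where
$$Q_t(p)=|p-b|^2+\big(\tfrac vt-t\big)\langle p-b,n\rangle-v$$
is nonpositive. The mean of $Q_t$ over $S$ is zero, so $S$ meets $\Delta_t$. Both $b$ and $x$ lie on the axis through the poles, so the distance from either of them is maximized over $\Delta_t$ at a pole.

Suppose that $v<3w^2$. Take $t=\sqrt{v/3}<w$ and $p\in S\cap\Delta_t$. Then $|p-b|\le\sqrt{3v}$, so $p\in L$ by~\eqref{e:bv}. The Cauchy--Schwarz inequality gives $|p-z|\le\beta+\sqrt{3v}\le2\eps<1$. Also $|p-x|\le\max(1-w+t,\,|1-w-\sqrt{3v}|)<1$. So $z$ is linked, a contradiction.

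Thus $v\ge3w^2$. By~\eqref{e:bv}, \eqref{e:w} and $\eps<0.475$,
$$v\ge\tfrac34(1-\eps)^2>0.2067,\qquad\beta^2\le\eps^2-v<0.019,\qquad(1-w)^2\le(1-\sqrt{1-2\eps})^2<0.603 .$$
Moreover $\beta+v/w\le\Phi(\eps)\le1$.

Some $p\in S\cap\Delta_w$ is not a pole. Otherwise $Q_w\ge0$ on $S$, hence $Q_w=0$ on $S$. The set $S$ would then consist of the two poles, whose midpoint is not $b$ because $v\ne w^2$. For such a point $p$, the distance bounds given by the poles are strict unless they are measured from the center of $\Delta_w$. The poles are at distances $w<v/w$ from $b$, and at distances $1$ and $|1-w-v/w|<1$ from $x$. Hence
$$|p-z|<\beta+v/w\le1\qquad\text{and}\qquad|p-x|<1 .$$

As $z$ is not linked, $p\notin L$, and so $|p-b|^2>3v$ by~\eqref{e:bv}. Put $\xi=\langle b-p,n\rangle$. From $Q_w(p)\le0$ we get $\xi>0$ and $|p-b|^2-v\le(v/w-w)\xi\le(1-w)\xi$. Therefore
\begin{align*}
|p-x|^2&=|p-b|^2-2(1-w)\xi+(1-w)^2\\
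&\le(1-w)^2+2v-|p-b|^2<(1-w)^2-v<0.4 .\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{p:fin}
If $\rho/3\le\eps\le\eps_*\rho$, then $\Err\le2s+10c\rho$.
\end{proposition}

\begin{proof}
The estimator returns $\Dgm{f'}$. Let $z\in\M'$, and let $x\in\M$ be as above. We first show that $z$ or $x$ is linked. Suppose not, and take the point $p$ given by Lemma~\ref{l:link} for $z$. By the same lemma for $x$, the barycenter $b_0$ of $\NN(x)$ is within $0.14$ of $x$. By~\eqref{e:bv} for $x$,
$$d_P(p)^2\le|p-x|^2+2|p-x|\,|x-b_0|+\eps^2<0.58+\eps^2<4\eps^2,$$
where we used $\eps^2\ge v>0.2$. So $p\in L$ links $z$, a contradiction.

If $z$ is linked by $p$, then $\hat f(p)$ is within $s$ of both $f(\pi(p))$ and $f'(\pi'(p))$. Each of $d_{\M'}(z,\pi'(p))$, $d_\M(\pi(p),x)$ and $d_\M(x,\pi(z))$ is less than $1.6$. Hence $|f'(z)-f(\pi(z))|\le2s+4.8c$.

If $x$ is linked, the same argument gives $|f(x)-f'(\pi'(x))|\le2s+4.8c$. By~\eqref{e:w} and Lemma~\ref{l:proj}, both $d_\M(x,\pi(z))$ and $d_{\M'}(\pi'(x),z)$ are less than $1.6$.

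In both cases $|f'(z)-f(\pi(z))|\le2s+8c$, and Lemma~\ref{l:comp} concludes the proof.
\end{proof}

The converse comes from placing the samples at the two poles.

\begin{proposition}\label{p:inf}
If $\eps>\eps_*\rho$, then $\Err=\infty$ for all $c,s\ge0$.
\end{proposition}

\begin{proof}
Let $v$ attain the maximum in $\Phi(\eps_*)$; clearly $v>0$. Put
$$\beta=\sqrt{\eps_*^2-v},\qquad w=\sqrt{(1-\eps_*)^2-v},\qquad h=1-w+\beta,\qquad\lambda=\frac{v}{v+w^2}.$$
From $w^2-\beta^2=1-2\eps_*$ and $w+\beta\le1$, we get $1-2\eps_*\le w-\beta\le\sqrt{1-2\eps_*}<\frac13$. Thus $\frac23<h\le2\eps_*$. Also $v/w=1-\beta>w$, so $\lambda>\frac12$.

On the real line, take $\M=\{-2,0,2\}$ and $\M'=\M+h$, both of reach $1$. We first allow weighted samples. Put mass $k$ at each of $\frac h2\pm2$, and mass $\lambda k$ at each of $h-1$ and $1$. The reflection $y\mapsto h-y$ preserves the samples and exchanges $\M$ and $\M'$.

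The distribution with weight $\lambda$ at $1$ and weight $1-\lambda$ at $h-1=1-w-v/w$ has mean $1-w$ and variance $v$. Hence $d_P(0)^2=d_P(h)^2\le\beta^2+v=\eps_*^2$. Also $d_P(\pm2)\le h/2\le\eps_*$. This proves~\eqref{S1} with parameter $\eps_*$.

Since $2-h<1+\frac h2$, the same distribution describes the mass $k$ nearest to $1$. So $d_P(1)^2=w^2+v=(1-\eps_*)^2$. Furthermore $d_P(-1)\ge\min(h,1-\frac h2)\ge1-\eps_*$. As $d_P$ is $1$-Lipschitz, we get $d(y,\M)\le d_P(y)+\eps_*$ on $[-2,2]$. This also holds outside $[-2,2]$, because all samples lie in $[-2,2+\eps_*]$. By reflection, the same is true of $\M'$.

Now take $k$ large and round $\lambda k$ to an integer. Replace each mass by distinct nearby points, putting the group at $1$ slightly to its right and the group at $h-1$ slightly to its left. This changes $d_P$ by an arbitrarily small amount in the supremum norm \cite[Theorem 3.5]{CCM}. So~\eqref{S1} and~\eqref{S2} hold for both sets with parameter $\eps>\eps_*$.

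From left to right, the four groups project to $-2,0,2,2$ in $\M$, and to $h-2,h-2,h,h+2$ in $\M'$. Give them the values $\tilde f=0,0,H,H$, with $H>0$. Let $f$ take the values $0,0,H$ and $f'$ the values $0,H,H$, from left to right. More than half of the $k$ nearest neighbors of any sample lie in its own group. So both pairs satisfy~\eqref{S3}, even with $s=0$. Their diagrams in degree $0$ are at distance $H$, which is arbitrary.
\end{proof}

\section{Optimal Inference under Geometric and Functional Noise}

We can now describe the optimal error for all values of the parameters.

\begin{theorem}\label{t:main}
Let $\eps_*\approx0.4738$ be defined by~\eqref{e:star}. There are absolute constants $a_0,a_1>0$ such that the following holds for all $\eps,\rho>0$ and $c,s\ge0$.
\begin{enumerate}
\item If $\eps<(\sqrt2-1)\rho$, then
$$s+c\eps+a_0\frac{c\eps^2}{\rho}\ \le\ \Err\ \le\ s+c\eps+a_1\frac{c\eps^2}{\rho}.$$
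For $\eps\le\rho/6$, the dense simplex algorithm achieves the upper bound.
\item If $\eps\le\eps_*\rho$, then $s+c\eps\le\Err\le2s+a_1c\eps$.
\item If $\eps>\eps_*\rho$, then $\Err=\infty$.
\end{enumerate}
The same holds if $\M$ is required to be a smooth closed submanifold, of unrestricted dimension.
\end{theorem}

\begin{proof}
The lower bounds are Theorem~\ref{t:low} and Proposition~\ref{p:inf}, whose examples are smooth closed submanifolds. For $\eps\le\rho/6$, the upper bounds follow from Theorem~\ref{t:alg}. For larger $\eps$ we have $c\rho\le6c\eps\le36c\eps^2/\rho$, so they follow from Propositions~\ref{p:mid} and~\ref{p:fin}.
\end{proof}

The gap between $\eps_*$ and $\frac12$ is caused by the outliers. For $k=1$ we always have $v=0$, and the proof of Proposition~\ref{p:mid} works for every $\eps<\rho/2$. For any $k$, the proof of Lemma~\ref{l:comp} shows that consistent domains are homotopy equivalent in that same range.

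Some finer questions remain open. We have not found the constant in the second-order term, nor an efficient algorithm for $\eps>\rho/6$. Between $(\sqrt2-1)\rho$ and $\eps_*\rho$, we know the coefficient of $s$ only up to a factor of $2$. Finally, the example of Proposition~\ref{p:inf} is zero-dimensional, so the threshold could be larger if $\M$ is assumed to be connected.

\appendix

\section{Manifolds with an unknown Lipschitz constant}\label{a:free}

On a manifold, the sample reveals the tangent directions, and these can replace the slope $\gamma$.

\begin{proposition}
There is an estimator, using only the data, $\eps$ and $\rho$, whose error is at most $s+c\eps(1+O(\sqrt{\eps/\rho}))$ whenever $\M$ is a smooth closed submanifold and $\eps\le\rho/6$. The implied constant is absolute.
\end{proposition}

\begin{proof}
By Theorem~\ref{t:alg} with $\gamma=0$, we may assume that $\eps$ is below an absolute constant. For $p\in L$, define the seminorm
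$$\|y\|_p=\eps^{-1/2}\max\{|\langle y,q-p\rangle|:\ q\in L,\ |q-p|\le\sqrt\eps\}.$$
Let $\Pi$ be the orthogonal projector onto the tangent space at $\pi(p)$. We use two consequences of the bound on the reach. For $x\in\M$, the normal component of $x-\pi(p)$ has length at most $|x-\pi(p)|^2/2$ \cite[Theorem 4.18]{Fed}. And the second fundamental form has norm at most $1$ \cite[Proposition 6.1]{NSW}.

By the first fact, each vector $q-p$ in the maximum has normal component $O(\eps)$. Conversely, follow the geodesic from $\pi(p)$ in a unit direction $e$ for length $\sqrt\eps-4\eps$, and take $q\in L$ within $\eps$ of its endpoint. Then $|q-p|\le\sqrt\eps$, and $q-p=\sqrt\eps\,e+O(\eps)$ by the second fact. Hence $\|y\|_p=|\Pi y|+O(\sqrt\eps\,|y|)$.

Let $|z-p|\le5\eps$. By Lemma~\ref{l:proj}, $d_\M(\pi(z),\pi(p))=O(\eps)$, so the tangent spaces at these two points make an angle $O(\eps)$. Thus $\Pi(z-\pi(z))=O(\eps^2)$, and $|\Pi(z-p)|=d_\M(\pi(z),\pi(p))+O(\eps^2)$. For an absolute constant $A$, we conclude that
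$$\big|\,\|z-p\|_p-d_\M(\pi(z),\pi(p))\big|\le A\eps^{3/2}.$$

Put $C_p=\{z\in\bar B(p,5\eps):\|z-p\|_p\le\Lambda\eps+A\eps^{3/2}\}$. Let $X_\alpha$ and $Y_\alpha$ be the unions of the convex sets $\bar B(p,\eps)$ and $C_p$ respectively, over $p\in L$ with $\hat f(p)<\alpha$. For $x\in\bar B(p,\eps)$, the segment $[x,\pi(x)]$ lies in $\bar B(p,5\eps)$ and projects to $\pi(x)$, and $d_\M(\pi(x),\pi(p))\le\Lambda\eps$. So this segment lies in $C_p$. Hence $X_\alpha\subset Y_\alpha$, and this inclusion is homotopic to $\pi$. With $E=s+c(\Lambda\eps+2A\eps^{3/2})$, we also have $F_\alpha\subset X_{\alpha+E}$ and $\pi(Y_\alpha)\subset F_{\alpha+E}$. Observation~\ref{o:int} applies, with $\ell$ and $\psi$ the inclusions.
\end{proof}

\section{The functional condition away from the sample}\label{a:all}

Read literally, the formula for the functional condition in \cite[Section 5]{BCDFOW} ranges over a whole sub-level set of $d_P$, and not only over the samples in it. All our upper bounds remain valid under this stronger hypothesis. The term in $c$ can then be removed altogether.

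\begin{proposition}
Let $\eps<\rho/3$, and require~\eqref{S3} at every $p\in\R^d$ with $d_P(p)\le2\eps$. Then the optimal worst-case error is exactly $s$.
\end{proposition}

\begin{proof}
Now $|\hat f-f\circ\pi|\le s$ on $\{d_P\le2\eps\}\subset T$. Consider the semialgebraic sets $X_\alpha=\{d_P\le\eps,\ \hat f<\alpha\}$ and $Y_\alpha=\{d_P\le2\eps,\ \hat f<\alpha\}$. We have $F_\alpha\subset X_{\alpha+s}$ and $\pi(Y_\alpha)\subset F_{\alpha+s}$. For $x\in X_\alpha$, the segment $[x,\pi(x)]$ has length at most $2\eps$, and $d_P\le\eps$ at both of its ends. So $d_P\le2\eps$ along it. As $f\circ\pi$ is constant on the segment, it lies in $Y_{\alpha+2s}$. Observation~\ref{o:int} gives the upper bound. For the lower bound, the constant functions $s$ and $-s$ are both consistent with $\tilde f=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALLO} E.~Andr\'e, J.~Li, D.~Loiseaux and S.~Oudot. Estimating the persistent homology of $\R^n$-valued functions using function-geometric multifiltrations. arXiv:2412.04162.

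\bibitem{A+} D.~Attali, H.~Dal Poz Kou\v{r}imsk\'a, C.~Fillmore, I.~Ghosh, A.~Lieutier, E.~Stephenson and M.~Wintraecken. Tight bounds for the learning of homotopy \`a la Niyogi, Smale, and Weinberger for subsets of Euclidean spaces and of Riemannian manifolds. In \emph{Proc. SoCG}, 2024. arXiv:2206.10485.

\bibitem{BCDFOW} M.~Buchet, F.~Chazal, T.~K. Dey, F.~Fan, S.~Y. Oudot and Y.~Wang. Topological analysis of scalar fields with outliers. In \emph{Proc. SoCG}, pages 827--841, 2015. arXiv:1412.1680.

\bibitem{CCM} F.~Chazal, D.~Cohen-Steiner and Q.~M\'erigot. Geometric inference for probability measures. \emph{Found. Comput. Math.}, 11:733--751, 2011.

\bibitem{CDGO} F.~Chazal, V.~de Silva, M.~Glisse and S.~Oudot. \emph{The Structure and Stability of Persistence Modules}. Springer, 2016.

\bibitem{CGOS} F.~Chazal, L.~J. Guibas, S.~Y. Oudot and P.~Skraba. Scalar field analysis over point cloud data. \emph{Discrete Comput. Geom.}, 46:743--775, 2011.

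\bibitem{CC} D.~Cohen-Steiner and A.~Commaret. Persistent intrinsic volumes. arXiv:2407.14469.

\bibitem{CEHM} D.~Cohen-Steiner, H.~Edelsbrunner, J.~Harer and D.~Morozov. Persistent homology for kernels, images, and cokernels. In \emph{Proc. SODA}, 2009.

\bibitem{Fed} H.~Federer. Curvature measures. \emph{Trans. Amer. Math. Soc.}, 93:418--491, 1959.

\bibitem{GMM} L.~J. Guibas, Q.~M\'erigot and D.~Morozov. Witnessed $k$-distance. \emph{Discrete Comput. Geom.}, 49:22--45, 2013.

\bibitem{McS} E.~J. McShane. Extension of range of functions. \emph{Bull. Amer. Math. Soc.}, 40:837--842, 1934.

\bibitem{NSW} P.~Niyogi, S.~Smale and S.~Weinberger. Finding the homology of submanifolds with high confidence from random samples. \emph{Discrete Comput. Geom.}, 39:419--441, 2008.

\bibitem{OW} S.~Oudot and L.~Waas. Function-Rips complexes in persistent homotopy theory: Stability and persistent Latschev theorems. arXiv:2603.23460.

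\end{thebibliography}
\end{document}
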